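\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\newcommand{\symm}[1]{\mathfrak{S}_{#1}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\std}{\mathtt{std}}
\newcommand{\FinQuo}{\mathsf{FinQuo}}
\newcommand{\maxroot}{\mathsf{maxroot}}
\newcommand{\Lift}{\mathsf{LiftAdj}}
\newcommand{\uA}{\underline{A}}
\newcommand{\tp}{\mathsf{T}}

\title{$X$-Ramanujan graphs from paths and reflections}
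\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the additive product of finite graphs $A_1,\dots,A_c$. Universal
covering trees arise in this way, as do free products of finite
vertex-transitive graphs. Mohanty and O'Donnell proved that for every $N$, the
graph $A_1+\cdots+A_c$ has an additive $N$-lift with no new eigenvalue above the
spectral radius $\rho(X)$, and they deduced the existence of infinitely many
quasi-$X$-Ramanujan graphs. We give a short, self-contained proof of these
results. The root bound comes from a single test vector on $X$, built from
self-avoiding paths. The remaining steps come from one property of determinants:
conjugating a summand by $\mathrm{diag}(t,1,\dots,1)$ produces only the powers
$t^{-1}$, $1$, and $t$. The proof needs no enumeration of closed walks, no
representation theory, and no prior results on interlacing or stable polynomials.
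\end{abstract}

\section{Introduction}

Glue triangles together in a treelike fashion, three at every vertex, and call
the resulting infinite graph $X$. A finite graph $G$ covered by $X$ is
$6$-regular, so the Alon--Boppana bound~\cite{Alo86} gives
$\lambda_2(G)\ge 2\sqrt5-o(1)$ as $G$ grows. The triangles force more:
$\lambda_2(G)\ge 5-o(1)$, where $5$ is the spectral radius of $X$. Does $X$ cover
arbitrarily large graphs with $\lambda_2(G)\le 5$?

Mohanty and O'Donnell~\cite{MO19} showed that it does; there is one on $3N$
vertices for every $N$. Their theorem applies to every \emph{additive product},
a graph glued together in the same manner from finitely many kinds of pieces.
The purpose of this paper is to give a simpler proof of that theorem.

\paragraph{Motivations.}
The theorem contains the existence of bipartite Ramanujan graphs of all degrees
and sizes~\cite{MSS15a,MSS15b}, and of one-sided Ramanujan $N$-lifts of every
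loopless connected graph~\cite{HPS18}. Its proof rests on those works and adds a
further layer of combinatorics. The argument below, which occupies
Sections~\ref{sec:poly}--\ref{sec:final}, reaches the general statement directly
from elementary facts.

\section{$X$-Ramanujan graphs}

Graphs are undirected and of bounded degree, and may have parallel edges. We use
the same letter for a graph and its adjacency operator. The eigenvalues of a
Hermitian matrix $M$ are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and
$\phi(M;x)=\det(xI-M)$. Random objects are written in boldface.

\begin{definition}
Let $X$ be a connected graph. Its \emph{spectral radius} $\rho(X)$ is its
operator norm on $\ell^2(V(X))$. A \emph{covering} $X\to G$ is a surjective graph
homomorphism that maps the edges at each vertex bijectively to the edges at its
image. The finite graphs covered by $X$, up to isomorphism, form the set
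$\FinQuo(X)$. They share the same largest eigenvalue~\cite{Gre95}, denoted
$\chi(X)$.
\end{definition}

\subsection{Alon--Boppana bounds and the Ramanujan property}

For fixed $k$ and $\varepsilon>0$, only finitely many $G\in\FinQuo(X)$ have
$\lambda_k(G)<\rho(X)-\varepsilon$; see Greenberg~\cite{Gre95} and
Grigorchuk--\.Zuk~\cite{GZ99}. This explains the threshold in the following two
notions, due to Grigorchuk--\.Zuk and to Clark respectively
(see~\cite[Section~2.2]{MO19}).

\begin{definition}
A graph $G\in\FinQuo(X)$ is \emph{$X$-Ramanujan} if $\lambda_2(G)\le\rho(X)$. The
graph $X$ is \emph{$k$-quasi-Ramanujan} if $\lambda_{k+1}(G)\le\rho(X)$ for
infinitely many $G\in\FinQuo(X)$.
\end{definition}

When $X$ is a regular tree, the first notion is the one-sided form of the
Ramanujan property of Lubotzky, Phillips, and Sarnak~\cite{LPS88}. Some
relaxation such as the second is necessary in general, since there are trees with
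infinitely many finite quotients, none of them $X$-Ramanujan~\cite{LN98}.

\subsection{Interlacing polynomials}

Marcus, Spielman, and Srivastava~\cite{MSS15a} found good $2$-lifts by comparing
them with the expected characteristic polynomial of a random signing.
In~\cite{MSS15b} they extended the method from signs to permutations. Hall,
Puder, and Sawin~\cite{HPS18} treated $N$-lifts of arbitrary loopless graphs,
with $X$ the universal covering tree, and Mohanty and O'Donnell~\cite{MO19}
passed from trees to additive products.

We know of no other proof at the generality of~\cite{MO19}. The results of
Bordenave--Collins~\cite{BC19} and O'Donnell--Wu~\cite{OW20} apply to more
graphs $X$ and control the whole new spectrum, but they require large lifts and
lose an additive $\varepsilon$. The recent signing algorithm of Jadbabaie,
Saberi, and Sra~\cite{JSS26} concerns ordinary $2$-lifts.

\subsection{Our work and technical overview}

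We reprove the following two theorems of~\cite{MO19}. The first is the main
theorem of that paper, and the second is the stronger statement behind it.
Additive products and lifts are defined in Section~\ref{sec:lifts}.

\begin{theorem}\label{thm:main}
Every additive product $X$ with $\chi(X)>\rho(X)$ is $k$-quasi-Ramanujan for some
$k\ge1$.
\end{theorem}

\begin{theorem}\label{thm:lift}
Let $X$ be the additive product of $A_1,\dots,A_c$, and let $N\ge1$. Some
additive $N$-lift of $H=A_1+\cdots+A_c$ has all of its new eigenvalues at most
$\rho(X)$.
\end{theorem}

We keep the three-step plan of~\cite{HPS18,MO19}. The intermediate statements are
known; our contribution is a short direct proof of each.

\emph{Random signs} (Section~\ref{sec:poly}). The expected characteristic
polynomial of a suitable random signing is positive on $(\rho(X),\infty)$.
In~\cite{MO19}, the power sums of its roots are identified with counts of
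``freelike walks,'' using Newton's identities or heaps of pieces. We instead turn
a minimal counterexample into a vector $h\ge0$ with $Xh\ge xh$.

\emph{From the average to one lift} (Section~\ref{sec:interlace}). Some lift has
its new eigenvalues bounded by the largest root of the expected polynomial.
For this, \cite{MO19} imports a real-rootedness theorem from~\cite{HPS18} and the
theory of interlacing families. We join a reflection to the identity by a circle
of unitary matrices. The determinant is real-affine on this circle, and
real-rootedness follows because a zero cannot enter the disk without crossing the
circle.

\emph{From permutations to signs} (Section~\ref{sec:N}). The expected polynomial
for $N$-lifts is an average of polynomials from the first step. The proof
in~\cite{MO19} uses expansions of minors, the irreducibility of exterior powers
of reflection representations, and Schur orthogonality. We observe that the same
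one-parameter deformation is an even function of its parameter, and hence
constant.

Apart from basic linear algebra and calculus, we use only the continuity of the
roots of a monic polynomial, the Perron--Frobenius theorem, and the facts that
the orthogonal group $\Orth(d)$ is generated by reflections and has a Haar
measure.

\section{Additive Products and Additive Lifts}\label{sec:lifts}

This section recalls the constructions of~\cite{MO19}.

\subsection{The additive product}

\begin{definition}
Fix simple graphs $A_1,\dots,A_c$, called \emph{atoms}, on a common set $V$ of
$n$ vertices. The edges of $A_j$ have \emph{color} $j$, and the \emph{sum graph}
is $H=A_1+\cdots+A_c$. Deleting the isolated vertices of $A_j$ leaves a graph
$\uA_j$. As in~\cite{MO19}, the graphs $H,\uA_1,\dots,\uA_c$ are required to be
nonempty and connected.
\end{definition}

\begin{definition}
The \emph{additive product} $X$ of the atoms has vertices labeled by $V$, and is
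grown from a root with an arbitrary label $v_1$. Once a vertex $y$ with label $v$
has been created, consider each color $j$ with $v\in\uA_j$, other than the color
of the copy that created $y$. Attach a fresh copy of $\uA_j$ by identifying its
vertex $v$ with $y$. The other vertices of the copy are new, and are labeled by
their names in $V$.\footnote{In~\cite{MO19} a vertex is recorded as the string
$v_1C_1v_2\cdots C_kv_{k+1}$ of labels and colors leading to it. The condition
$v_i\ne v_{i+1}$ is implicit there.}
\end{definition}

Thus $X$ is a simple, connected, edge-colored graph. A vertex labeled $v$ lies in
exactly one copy of $\uA_j$ for each $j$ with $v\in\uA_j$.

\subsection{Additive lifts}

\begin{definition}
Let $Q=(Q_{j,v})_{j\in[c],v\in V}$ be a family of permutations in $\symm N$. The
associated \emph{additive $N$-lift} $G$ has vertex set $V\times[N]$, where
$(v,i)$ has label $v$. For each edge $\{u,v\}$ of $A_j$, it has an edge of color
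$j$ between $(u,i)$ and $(v,i')$ whenever $Q_{j,u}(i)=Q_{j,v}(i')$. In other
words, the edges of color $j$ form $N$ disjoint labeled copies of $A_j$. In a
\emph{random} additive lift, the permutations are independent and uniform.
\end{definition}

\begin{definition}
For a family $U=(U_{j,v})$ of matrices in $\Orth(d)$, let $U_j$ be the
block-diagonal matrix with blocks $U_{j,v}$, $v\in V$, and put
\[
  \Lift(U)=\sum_{j=1}^c U_j^{-1}(A_j\otimes I_d)\,U_j .
\]
\end{definition}

If permutations are regarded as permutation matrices, then $\Lift(Q)$ is the
adjacency matrix of $G$. A permutation matrix $\sigma$ fixes $(1,\dots,1)$. Write
$\std(\sigma)\in\Orth(N-1)$ for its restriction to $(1,\dots,1)^\perp$, in a fixed
orthonormal basis. Splitting each fiber in this way decomposes $G$ as the direct
sum of $H$ and $\Lift(\std(Q))$. The eigenvalues of the second summand are the
\emph{new eigenvalues} of $G$.

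\begin{proposition}\label{prop:cover}
Let $K$ be a connected component of an additive lift of $H$. There is a covering
$\pi:X\to K$ that preserves labels and colors, and maps each copy of $\uA_j$
isomorphically onto a copy of $\uA_j$.
\end{proposition}

\begin{proof}
Since $H$ is connected, $K$ has a vertex labeled $v_1$; send the root there. Once
$\pi(y)$ is defined, map each copy of $\uA_j$ attached at $y$ onto the unique copy
of $\uA_j$ through $\pi(y)$, matching labels. No conflict arises, as the other
vertices of the attached copy are new. The copies through any vertex correspond
bijectively to those through its image, and therefore so do the incident edges.
The image of $\pi$ is then closed under adjacency, so it is all of $K$.
\end{proof}

\section{The additive characteristic polynomial}\label{sec:poly}

Let $G$ be any additive lift of $H$, and let $G_j$ be the adjacency matrix of its
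edges of color $j$.

\begin{definition}
Let $\bm D_1,\dots,\bm D_c$ be diagonal matrices whose diagonal entries are
independent uniform signs, and let $\bm M=\sum_j\bm D_jG_j\bm D_j$. For
$S\subseteq V(G)$, let $\bm M[S]$ be the principal submatrix on $S$, and put
\[
  \alpha_S(x)=\E\,\phi(\bm M[S];x),\qquad \alpha_\emptyset(x)=1 .
\]
The \emph{additive characteristic polynomial} of $G$ is
$\alpha(G;x)=\alpha_{V(G)}(x)$.
\end{definition}

\subsection{Colored cycles}

\begin{definition}
A \emph{colored cycle at $v$} consists of a color $j$ and a sequence of distinct
vertices $v=u_0,u_1,\dots,u_k$, with $k\ge1$, such that
$u_0u_1,\dots,u_{k-1}u_k,u_ku_0$ are edges of $G_j$. When $k=1$, this is one edge
traversed in both directions.
\end{definition}

The next identity is a common form of the vertex recurrences for the matching
polynomial~\cite{HL72} and the characteristic polynomial~\cite{Sch74}. We write
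$S-\gamma$ for $S$ with the vertices of $\gamma$ removed.

\begin{lemma}\label{lem:rec}
For $v\in S$, with $\gamma$ ranging over the colored cycles at $v$ contained in
$S$,
\[
  x\,\alpha_{S-v}(x)=\alpha_S(x)+\sum_\gamma\alpha_{S-\gamma}(x).
\]
\end{lemma}

\begin{proof}
Expand $\det(xI-\bm M[S])$ over permutations, and group the terms by the cycle
containing $v$. The permutations fixing $v$ contribute $x\,\phi(\bm M[S-v];x)$.
Those with cycle $(v=u_0,u_1,\dots,u_k)$ contribute
\[
  -\bm M_{u_0u_1}\bm M_{u_1u_2}\cdots\bm M_{u_ku_0}\cdot
  \phi(\bm M[S-\{u_0,\dots,u_k\}];x).
\]
The product of entries is independent of the last factor, since they involve
signs at disjoint sets of vertices. Expand the product by choosing a color for
each step. If the steps entering and leaving some $u_i$ have different colors,
the term has mean zero. Otherwise there is only one color, and the signs cancel.
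So the mean of the product is the number of colors that make $u_0,\dots,u_k$ a
colored cycle.
\end{proof}

\subsection{Root bounds from a test vector}

\begin{theorem}\label{thm:positive}
If $x>\rho(X)$, then $\alpha_S(x)>0$ for every $S\subseteq V(G)$.
\end{theorem}

\begin{proof}
Suppose not, and let $S$ be a minimal set with $\alpha_S(x)\le0$. Then $S$ is
nonempty. Apply Proposition~\ref{prop:cover} to a component meeting $S$, and fix
a vertex $o$ of $X$ with $\pi(o)\in S$.

Call a path $P$ in $X$ \emph{admissible} if it starts at $o$ and $\pi$ maps its
vertices to distinct elements of $S$. There are finitely many admissible paths,
including the one-vertex path $(o)$. Define
\[
  w(P)=\alpha_{S-\pi(P)}(x),\qquad
  h(y)=\sum_{P\text{ admissible, ending at }y}w(P).
\]
Minimality gives $w(P)>0$ for each admissible $P$. Hence $h$ is nonnegative,
nonzero, and finitely supported. We will show that $xh\le Xh$ entrywise.

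Let $P$ be admissible and end at $y$, and let $P^-$ be $P$ without its last
vertex. If $P^-$ is empty, set $w(P^-)=\alpha_S(x)\le0$; otherwise $P^-$ is
admissible and ends at a neighbor of $y$. Let $\gamma$ be a colored cycle at
$\pi(y)$ contained in $S-\pi(P^-)$. It lies in a single copy of an atom, so it
lifts to a cycle $y,z_1,\dots,z_k$ in the corresponding copy through $y$.
Appending $z_1,\dots,z_k$ to $P$ gives an admissible path $P\gamma$, which also
ends at a neighbor of $y$. Lemma~\ref{lem:rec}, for the set $S-\pi(P^-)$ and the
vertex $\pi(y)$, now reads
\begin{equation}\label{eq:path}
  x\,w(P)=w(P^-)+\sum_\gamma w(P\gamma).
\end{equation}

Sum \eqref{eq:path} over the admissible $P$ ending at $y$. No path appears twice
on the right. Indeed, $P^-$ avoids $y$ and determines $P$. The path $P\gamma$
visits $y$ exactly once, and cutting it there recovers both $P$ and $\gamma$, the
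color of $\gamma$ being that of the edge $yz_1$. The empty path has nonpositive
weight and all admissible paths have positive weight, so
\[
  x\,h(y)\le\sum_{z\sim y}h(z)=(Xh)(y).
\]
It follows that $x\|h\|^2\le\langle h,Xh\rangle\le\rho(X)\|h\|^2$, a
contradiction.
\end{proof}

\begin{remark}
When the atoms are single edges, the admissible paths form Godsil's path
tree~\cite{God81}, which is the model for this argument. Mohanty and O'Donnell
note the difficulty of extending Godsil's divisibility theorem for that tree to
general atoms. The inequality $xh\le Xh$ is all that is needed in its place.
\end{remark}

\section{Random additive lifts and reflections}\label{sec:interlace}

\begin{definition}
For a unit vector $u\in\R^m$ and $t\in\C\setminus\{0\}$, let
\[
  R_u(t)=I+(t-1)uu^\tp .
\]
Then $R_u(s)R_u(t)=R_u(st)$, the matrix $R_u(t)$ is unitary when $|t|=1$, and
$R_u(-1)$ is the reflection in $u^\perp$. A \emph{random reflection} equals a
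fixed $R_u(-1)$ with some probability $\theta\in(0,1)$, and equals $I$ otherwise.
\end{definition}

This section and the next both rest on the following observation.

\begin{fact}\label{fact:laurent}
Let $B,C\in\C^{m\times m}$ and $U\in\Orth(m)$. Then
\[
  \det\bigl(C-U^{-1}R_u(t)^{-1}BR_u(t)\,U\bigr)=a_-t^{-1}+a_0+a_+t,
\]
where $a_-,a_0,a_+$ do not depend on $t$ and are polynomials in the entries of
$B$ and $C$.
\end{fact}

\begin{proof}
Conjugate by $U$ to reduce to $U=I$, and use an orthonormal basis beginning with
$u$. Then $t^{-1}$ occurs only in the first row and $t$ only in the first column,
each to the first power. Every term of the determinant takes one entry from that
row and one from that column.
\end{proof}

The next theorem is due to~\cite[Theorems~3.3 and~3.4]{MSS15b} for transpositions
and to~\cite[Section~4]{HPS18} in general. We follow them in inducting over all
matrices at once, and the last paragraph of the proof is standard
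(cf.~\cite{MSS15a}). The disk argument replaces their analysis of interlacing
under rank-one updates.

\begin{theorem}\label{thm:select}
Let $\bm U_1,\dots,\bm U_c\in\Orth(m)$ be products of random reflections, with all
factors independent. Let $B_1,\dots,B_c\in\C^{m\times m}$ be Hermitian, and put
$\bm M=\sum_j\bm U_j^{-1}B_j\bm U_j$. Then $p(x)=\E\,\phi(\bm M;x)$ is
real-rooted, and $\lambda_1(\bm M)\le\maxroot(p)$ with positive probability.
\end{theorem}

\begin{proof}
We induct on the total number of factors, for all $B_1,\dots,B_c$ simultaneously.
With no factors, $\bm M$ is a fixed Hermitian matrix. Otherwise, say
$\bm U_1=\bm R\,\bm U'$, where the first factor $\bm R$ equals $R_u(-1)$ with
probability $\theta$. For $t\ne0$ and $\eta\in[0,1]$, put
\begin{align*}
  \bm M(t)&=(\bm U')^{-1}R_u(t)^{-1}B_1R_u(t)\,\bm U'
            +\sum_{j\ge2}\bm U_j^{-1}B_j\bm U_j,\\
  p_\eta(x)&=(1-\eta)\E\,\phi(\bm M(1);x)+\eta\E\,\phi(\bm M(-1);x),
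\end{align*}
so that $p=p_\theta$.

Fix $z\in\C\setminus\R$. For $s\in[0,1]$, Fact~\ref{fact:laurent} gives
\[
  \E\,\phi(s\bm M(t);z)=a_-(s)\,t^{-1}+a_0(s)+a_+(s)\,t,
\]
with coefficients continuous in $s$. On the unit circle this agrees with
\[
  L_s(t)=a_-(s)\,\bar t+a_0(s)+a_+(s)\,t,
\]
which is an affine map from the real plane $\C$ to itself. No $L_s$ vanishes on
the unit circle, by the induction hypothesis for the Hermitian matrices
$sR_u(t)^{-1}B_1R_u(t),\,sB_2,\dots,sB_c$.

Let $Z$ be the set of $s\in[0,1]$ for which $L_s$ has a zero in the closed unit
disk. It is closed, by compactness. It is also open. Indeed, for $s\in Z$ the
zero set of $L_s$ is a real affine subspace that meets the disk and misses the
circle, so it is a single interior point. Thus $L_s$ is invertible, and its zero
stays inside the disk when $s$ is perturbed. Finally $0\notin Z$, since $L_0$ is
the constant $z^m$. Hence $Z$ is empty, and
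\[
  p_\eta(z)=(1-\eta)L_1(1)+\eta L_1(-1)=L_1(1-2\eta)\ne0 .
\]
So every $p_\eta$ is real-rooted.

The $p_\eta$ are monic of degree $m$, so $r(\eta)=\maxroot(p_\eta)$ is
continuous. Suppose that $r(\theta)<y<\min\{r(0),r(1)\}$ for some $y$. Then $r$
takes the value $y$ on each side of $\theta$. The affine function
$\eta\mapsto p_\eta(y)$ therefore vanishes twice, hence identically, which
contradicts $y>r(\theta)$. So $\min\{r(0),r(1)\}\le r(\theta)$, and the induction
hypothesis for $\bm M(1)$ or $\bm M(-1)$ supplies the required outcome.
\end{proof}

To apply this to lifts we need a well-known way of sampling permutations, used
for the same purpose in~\cite{MSS15b,HPS18}.

\begin{fact}\label{fact:swaps}
If $N\ge2$ and $\bm\sigma$ is uniform in $\symm N$, then $\std(\bm\sigma)$ is
distributed as a product of independent random reflections.
\end{fact}

\begin{proof}
Independently for each $i<N$, let $\bm\tau_i$ be the transposition $(i\ \,i{+}1)$
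with probability $i/(i+1)$, and the identity otherwise. The product
$\bm\tau=\bm\tau_1\cdots\bm\tau_{N-1}$ satisfies
$\Pr[\bm\tau(N)\le i]=\prod_{k=i}^{N-1}\frac{k}{k+1}=i/N$. So $\bm\tau(N)$ is
uniform, and $\bm\tau\bm\sigma'$ is uniform in $\symm N$ when $\bm\sigma'$ is
independent and uniform in $\symm{N-1}$. Factor $\bm\sigma'$ in the same way, and
note that $\std$ takes transpositions to reflections.
\end{proof}

\section{Root Bounds for random additive $N$-lifts}\label{sec:N}

\begin{definition}
A finite subgroup $\Gamma$ of $\Orth(d)$ is \emph{rich} if the matrices $uu^\tp$,
over the unit vectors $u$ with $R_u(-1)\in\Gamma$, span the real symmetric
$d\times d$ matrices.
\end{definition}

\begin{example}\label{eg:rich}
The group of $d\times d$ signed permutation matrices is rich, because the
matrices $e_ie_i^\tp$ and $(e_i-e_k)(e_i-e_k)^\tp$ span. The group
$\std(\symm{d+1})$ is rich too. A symmetric operator on $(1,\dots,1)^\perp$ is the
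same as a symmetric $(d+1)\times(d+1)$ matrix $L$ with zero row sums, and such a
matrix equals $-\sum_{i<k}L_{ik}(e_i-e_k)(e_i-e_k)^\tp$.
\end{example}

Identities like the following one, for these two groups, appear
in~\cite{MSS15b,MSS15c}. The idea of deriving orthogonal invariance from a degree
bound comes from there, where it is applied to planar rotations. Working with
single reflections lets us treat both groups at once by linearity.

\begin{lemma}\label{lem:quad}
Let $\Orth(d)$ act on $d$ of the coordinates of $\C^m$, fixing the others. Let
$\bm P$ be uniform in a rich group $\Gamma$, and let $\bm O$ be Haar distributed
in $\Orth(d)$. Then for all $B,C\in\C^{m\times m}$,
\[
  \E\det(C-\bm P^{-1}B\bm P)=\E\det(C-\bm O^{-1}B\bm O).
\]
\end{lemma}

\begin{proof}
Fix $C$, and denote the left side by $F(B)$. For a unit vector $u\in\R^d$, let
$f_{B,u}(t)=F(R_u(t)^{-1}BR_u(t))$. By Fact~\ref{fact:laurent}, this is a linear
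combination of $t^{-1}$, $1$, and $t$. If $R_u(-1)\in\Gamma$, then $R_u(-1)\bm P$
is distributed as $\bm P$. In that case $f_{B,u}$ is even, and hence constant.

For any $u$, the number $f_{B,u}'(1)$ is the derivative of the polynomial $F$ at
$B$ in the direction $Buu^\tp-uu^\tp B$. This is linear in $uu^\tp$, so richness
gives $f_{B,u}'(1)=0$ for \emph{every} $u$ and every $B$. Replacing $B$ by
$R_u(t)^{-1}BR_u(t)$ yields $t f_{B,u}'(t)=0$ for all $t\in\C\setminus\{0\}$.
Thus $f_{B,u}(-1)=f_{B,u}(1)$.

So $F$ is invariant under conjugation by every reflection in $\Orth(d)$, and
hence by all of $\Orth(d)$. Taking $\bm O$ independent of $\bm P$, we get
\[
  F(B)=\E\,F(\bm O^{-1}B\bm O)=\E\det\bigl(C-(\bm O\bm P)^{-1}B(\bm O\bm P)\bigr),
\]
and $\bm O\bm P$ is Haar distributed.
\end{proof}

\begin{corollary}\label{cor:average}
Let $N\ge2$, let $\bm Q$ define a random additive $N$-lift of $H$, and let $\bm G$
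be a random additive $(N-1)$-lift of $H$. Then
\[
  \E\,\phi(\Lift(\std(\bm Q));x)=\E\,\alpha(\bm G;x).
\]
In particular, this polynomial is positive for $x>\rho(X)$.
\end{corollary}

\begin{proof}
If all the matrices $U_{j,v}$ are fixed except for one, say $P$, then
$\phi(\Lift(U);x)$ has the form $\det(C-P^{-1}BP)$, with $P$ acting on the fiber
over one vertex. By Lemma~\ref{lem:quad} and Example~\ref{eg:rich}, we may
therefore replace the matrices $\std(\bm Q_{j,v})$, one at a time, by independent
uniform signed permutation matrices of size $N-1$, without changing the
expectation. Write each of these as $\bm P_{j,v}\bm D_{j,v}$, a uniform
permutation matrix times an independent uniform diagonal sign matrix. The lifted
matrix becomes
\[
  \sum_j\bm D_j\,\bm P_j^{-1}(A_j\otimes I_{N-1})\bm P_j\,\bm D_j
  =\sum_j\bm D_j\bm G_j\bm D_j,
\]
where $\bm G$ is the additive lift defined by $(\bm P_{j,v})$. Averaging its
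characteristic polynomial over the signs gives $\alpha(\bm G;x)$. Positivity
follows from Theorem~\ref{thm:positive}.
\end{proof}

\section{$X$-Ramanujan Lifts and Proof of Theorem~\ref{thm:main}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
For $N=1$ there are no new eigenvalues. For $N\ge2$, the new eigenvalues of a
random additive $N$-lift are those of $\bm M=\Lift(\std(\bm Q))$. By
Fact~\ref{fact:swaps}, applied in each fiber, $\bm M$ has the form required in
Theorem~\ref{thm:select}. Hence $\lambda_1(\bm M)\le\maxroot(\E\,\phi(\bm M;x))$
for some outcome. This root is at most $\rho(X)$ by
Corollary~\ref{cor:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:cover} shows that $X$ covers $H$, so
$\lambda_1(H)=\chi(X)>\rho(X)$. Let $k\in[n]$ be the number of eigenvalues of $H$
above $\rho(X)$. For any $N\ge2$, the lift $G$ given by Theorem~\ref{thm:lift} has
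$nN$ vertices and satisfies $\lambda_{k+1}(G)\le\rho(X)$.

The eigenvalue $\lambda_1(H)$ is simple in $H$ and is too large to be new, so it
is simple in $G$. The Perron vector of $H$ pulls back to an eigenvector with this
eigenvalue on each component of $G$. Therefore $G$ is connected, and
$G\in\FinQuo(X)$ by Proposition~\ref{prop:cover}.
\end{proof}

If $\lambda_2(H)\le\rho(X)$, then $k=1$ and all these lifts are $X$-Ramanujan. In
the opening example the atoms are three triangles on the same three vertices, and
$H$ has eigenvalues $6,-3,-3$.

\begin{remark}
Section~\ref{sec:N} can be omitted if one wants only Theorem~\ref{thm:main}. For
any additive lift $G$, the random sign matrices $\bm D_j$ are products of
independent random reflections. So Theorems~\ref{thm:positive}
and~\ref{thm:select} give signs with $\lambda_1(\sum_jD_jG_jD_j)\le\rho(X)$. Since
$\std(\symm2)=\{\pm1\}$, these signs define a $2$-lift of $G$ with new eigenvalues
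at most $\rho(X)$. It is again an additive lift of $H$, so the step can be
repeated indefinitely.
\end{remark}

\begin{remark}
We also recover the result of~\cite{MO19} that all roots of $\alpha(G;x)$ lie in
$[-\rho(X),\rho(X)]$. They are real by Theorem~\ref{thm:select}. To bound their
modulus we use an induction familiar from the independence
polynomial~\cite{SS05}. Let $|z|=x>\rho(X)$ and $q_S=|\alpha_S(z)|/\alpha_S(x)$.
If $q$ is nondecreasing under inclusion on the subsets of $S-v$, then
Lemma~\ref{lem:rec} gives
\[
  |\alpha_S(z)|\ge q_{S-v}\Bigl(x\,\alpha_{S-v}(x)-\sum_\gamma\alpha_{S-\gamma}(x)\Bigr)
  =q_{S-v}\,\alpha_S(x).
\]
By induction $q$ is nondecreasing everywhere, so $q_{V(G)}\ge q_\emptyset=1$ and
$\alpha(G;z)\ne0$.
\end{remark}

\end{document}
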